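\documentclass[reprint,aps,pra,superscriptaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spontaneous photon sources at the heralding limit of silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heralded photons from silicon chips are now highly pure, but the pump that creates them also destroys them through two-photon absorption.
In established designs this loss grows as the square root of the brightness $\mu$, the number of heralded pairs per pulse, and it is widely regarded as intrinsic to the material.
Here we show theoretically that the intrinsic loss is quadratically smaller.
For any geometry, pump and gain, the heralding efficiency of a linearised four-wave-mixing source obeys $\eta\le1/(1+4\rho^2\mu)$, where the material constant $4\rho^2$ is $0.127$ for silicon at 1550~nm.
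We give an exactly solvable source that reaches this bound to leading order in $\mu$ and emits spectrally pure photons.
At $\mu=0.05$ the optimum lies between $99.36\%$ and $99.38\%$.
With linear loss included, the model gives $99.1\%$ at the brightness for which $91(9)\%$ was measured in delayed-pump waveguides.
\end{abstract}

\maketitle

A photonic quantum computer consumes photons in great numbers, and each must be present when announced and identical to all the others.
Spontaneous four-wave mixing (SFWM) in silicon offers a way to supply them from a foundry process~\cite{Silverstone}: a pump pulse creates a pair, and detection of the idler heralds the signal.
Paesani \emph{et al.}~\cite{Paesani} collided two pump pulses in a multi-mode waveguide and obtained a spectral purity of $99.04(6)\%$, a heralded interference visibility of $96(2)\%$ and an intrinsic heralding efficiency of $91(9)\%$.
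The first two figures have since improved.
Silicon resonators have reached $99.5\%$ for both~\cite{Psi}, a purity of $99.89\%$ has been inferred from joint spectra in lithium niobate~\cite{TFLN}, and tapering has been proposed to correct fabrication errors in the delayed-pump scheme~\cite{Borghi}.

The third figure faces a different obstacle.
Linear loss can be outpaced by overcoupling a resonator~\cite{VernonLunch,Moses}, but a signal photon can also be absorbed together with a pump photon.
Husko \emph{et al.}~\cite{Husko} identified this cross two-photon absorption (XTPA) as an intrinsic limit on heralded sources.
The absorption probability is proportional to the pump power and the pair probability to its square, so the loss scales as the square root of the brightness.
For a filtered silicon waveguide with pair probability $0.05$ and purity $0.9$, Sinclair \emph{et al.}~\cite{Sinclair} calculated a heralding efficiency of $74\%$.
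For the source of Ref.~\cite{Paesani} we estimate an XTPA loss of $0.6\sqrt\mu$, or $7\%$ at its operating point (see Methods).
The accepted remedies are a longer wavelength or another material~\cite{Silverstone,Rosenfeld,Psi}.

Here we determine how much loss two-photon absorption (TPA) actually enforces.
We prove a bound that covers waveguides, resonators and networks of them, and we construct a source that meets it.
The unavoidable loss is linear in the brightness.
All results are analytical, and we report no experiment or simulation.

Write the nonlinear coefficient as $ge^{i\theta}$, whose real part describes the Kerr effect and whose imaginary part describes TPA, and set $\rho=\sin\theta$.
The usual nonlinear figure of merit equals $1/(4\pi\tan\theta)$.
Its room-temperature value of $0.44$ in silicon at 1550~nm~\cite{Sinclair} gives $\rho=0.178$.
We describe a signal mode and an idler mode in the standard way, as a two-mode squeezed state with squeezing $\xi$ followed by transmissions $\eta$ and $\eta_i$.
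Then $\eta$ is the intrinsic heralding efficiency, and we define the brightness by
\begin{equation}
\mu=\frac{q}{1-q},\qquad q=\eta_i\tanh^2\xi .
\label{eq:mu}
\end{equation}
At low gain $\mu$ is the probability per pulse of a herald.
Both $\eta$ and $\mu$ are functions of the output moments alone, so the definitions do not assume that loss follows squeezing (see Methods).

Our first result is that every source built from this nonlinearity, a classical pump and passive linear optics satisfies
\begin{equation}
\frac{1-\eta}{\eta}\;\ge\;4\rho^2\mu .
\label{eq:bound}
\end{equation}
The pump may have any shape and any number of frequencies, the linear optics may vary in time, and the gain is arbitrary.
Behind Eq.~\eqref{eq:bound} is the fact that the pair-creation amplitude is limited by the \emph{geometric mean} of the absorption rates of the two photons.
Nothing requires the absorption to be shared equally.
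A lost signal spoils a heralded event, whereas a lost idler mostly means that no herald occurs.
A good source should therefore keep the idler in the pump for a long time and remove the signal at once.

Consider a ring with phase-matched pump, signal and idler resonances of one mode family.
The signal is coupled out at a large energy decay rate $\gamma_s$ and the idler at a small rate $\gamma_i$.
Both have a linear loss rate $\gamma_0$.
The circulating pump is a square pulse on $0<t<T$, during which each photon suffers XTPA at a rate $\Gamma$.
Only idlers that leave the ring after time $T$ are accepted as heralds, and the signal is not filtered.
Resonance-selective couplers are established tools, for instance for optimising parametric oscillators with TPA~\cite{Zeng} and for raising pair extraction or purity~\cite{Tison,VernonPure}.
Purification by timing the herald is also known~\cite{Huang,Chen}, as is the pairing of a promptly emitted photon with a long-lived excitation~\cite{DLCZ}.
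What is new is that this combination changes the scaling of the nonlinear loss and makes it optimal.

The ring can be solved at any gain.
Since the accepted idler occupies a single cavity mode at time $T$, a heralded single pair always leaves the signal in one fixed wavepacket $f$.
Its spectral purity is exactly one, and rings with equal parameters emit the same wavepacket.
The heralding efficiency is at least
\begin{equation}
\eta=\frac{\gamma_s}{\gamma_s+\Gamma+\gamma_0}.
\label{eq:eta}
\end{equation}
When TPA is the only loss, the limit of small $\gamma_i$ and long $T$ gives
\begin{equation}
\frac{1-\eta}{\eta}=\frac{4\rho^2\mu}{1-8\rho^2\mu-4\rho^2\mu^2}.
\label{eq:attain}
\end{equation}
Neither the exponent nor the constant in Eq.~\eqref{eq:bound} can therefore be improved.
At $\mu=0.05$, the bound requires a loss of $0.63\%$ and the ring loses $0.64\%$.

A very long pulse also emits signals whose idlers were absorbed, so a useful source needs a finite $T$.
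Let $\nu$ be the mean number of idlers per pulse that miss the herald mode.
Given exactly one herald photon, the fidelity of the entire signal output to the single-photon state $\ket{1_f}$ obeys
\begin{equation}
F\ge\eta-2\nu .
\label{eq:F}
\end{equation}
This figure counts loss, impurity and multi-pair emission together, with no post-selection on the signal.
For fixed $y=\Gamma T$, with $\gamma_0=0$ and $\gamma_i\to0$, we find
\begin{align}
1-\eta&=\frac{4\rho^2\mu}{1-e^{-y}}+O(\mu^2),\label{eq:finite}\\
1-F&\le\left[\frac{4\rho^2+2y}{1-e^{-y}}-2\right]\mu+O(\mu^2).\label{eq:finiteF}
\end{align}
At $y=1/3$ the bracket is $0.80$.
The total error, and not only the loss, thus falls from order $\sqrt\mu$ to order $\mu$.

\begin{table}[b]
\caption{\textbf{Performance of the ring model with linear loss.}
The rates are $\gamma_s=200$, $\gamma_i=1$ and $\gamma_0=0.25~\mathrm{ns}^{-1}$, with $\rho=0.178$.
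The entries for $\mu$, $\eta$ and $F$ are lower bounds from Eqs.~\eqref{eq:eta}, \eqref{eq:F}, \eqref{eq:qbounds} and \eqref{eq:nu}.
The last column is the first-order estimate of Eq.~\eqref{eq:collision} for the delayed-pump waveguide at the same $\mu$, with no linear loss.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Gamma$ (ns$^{-1}$) & $T$ (ns) & $\mu$ & $\eta$ & $F$ & $\eta_{\rm delayed}$\\
\hline
0.6 & 0.2 & 0.0017 & 99.5\% & 99.3\% & 97\%\\
1.5 & 0.3 & 0.0139 & 99.1\% & 96.5\% & 93\%\\
5.0 & 0.1 & 0.051 & 97.4\% & 86.8\% & 86\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} includes linear loss corresponding to an intrinsic quality factor of $5\times10^6$, a value measured in silicon microdisks~\cite{Borselli}.
The middle row is close to the operating point of Ref.~\cite{Paesani}, whose $g^{(2)}_h=0.053$ implies $\mu\approx g^{(2)}_h/4\approx0.013$.
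At this brightness the signal loss is about eight times smaller than the estimate for the waveguide.

A resonator is not essential to the scaling.
In a waveguide where the idler travels with the pump and the signal walks off, a configuration known from spectral engineering~\cite{Garay}, the signal leaves the pulse soon after it is created.
At the level of a single pair, with herald probability $p$, we obtain
\begin{equation}
1-\eta\le2.46\times4\rho^2p ,
\label{eq:wg}
\end{equation}
together with a spectral impurity of $0.17p+O(p^{3/2})$, using no gate or filter.
The walk-off must, however, span about $4/p$ pulse durations, and we have not identified a silicon cross-section that provides it.

The ring has costs of its own.
It needs a 200-fold contrast between two coupling rates, a herald detector that resolves times well below $T$, and resonance tuning, which the design of Ref.~\cite{Paesani} avoids.
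Lost idlers add multi-pair noise, which dominates our bound on $1-F$ in the last two rows of Table~\ref{tab}.
The table also assumes that free carriers are swept out.
Any that remain add loss, which lowers these entries and leaves Eq.~\eqref{eq:bound} intact.
Materials without TPA are not subject to the bound at all.

For silicon at telecommunication wavelengths, these results replace a design-dependent estimate with a sharp limit.
TPA permits a heralding efficiency of $99\%$ up to $\mu\approx0.08$, and of $99.9\%$ up to $\mu\approx0.008$.
The much larger nonlinear losses of present sources follow from their geometry and can be designed away.

\section*{Methods}

{\small

\noindent\textbf{Model.}
Expand the field as $E(\mathbf r)=\sum_k e_k(\mathbf r)a_k$ over all modes of the circuit, including its output channels.
Continua are discretised, and no step depends on the number of modes.
With $\hbar=1$, the nonlinear material contributes the Hamiltonian $-\frac12 g\cos\theta\int E^{\dagger2}E^2\,d^3r$ and, at each point, a Lindblad operator $\sqrt{g\rho}\,E^2(\mathbf r)$.
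This is the usual description of an instantaneous Kerr effect with TPA~\cite{Loudon}, and it excludes Raman scattering.
As is standard for SFWM, we linearise about the classical pump $E_p(\mathbf r,t)$, which includes its own depletion and self-phase modulation.
The fluctuations start in vacuum and obey
\begin{equation}
\dot a=Ma+Ka^\dagger+W,\qquad M=-i\Omega-\tfrac12D,
\label{eq:langevin}
\end{equation}
where $a$ and $a^\dagger$ are the columns with entries $a_k$ and $a_k^\dagger$.
The vacuum noise satisfies $[W_k(t),W_l^\dagger(t')]=D_{kl}\delta(t-t')$.
The Hermitian matrix $\Omega(t)$ contains dispersion, couplers, modulators and cross-phase modulation, and
\begin{align}
K_{kl}&=ige^{i\theta}\int E_p^2\,e_k^*e_l^*\,d^3r,\\
D_{kl}&=4\rho g\int|E_p|^2e_k^*e_l\,d^3r+D^{\rm lin}_{kl},
\end{align}
with $D^{\rm lin}(t)\ge0$ describing all other losses.
For any vectors $u$ and $v$, the Cauchy--Schwarz inequality for the spatial integral gives
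\begin{equation}
4\rho\,|u^\dagger Kv^*|\le\sqrt{(u^\dagger Du)(v^\dagger Dv)} .
\label{eq:CS}
\end{equation}

Equation~\eqref{eq:CS} also holds for vector fields if the Kerr and TPA responses share a real, fully symmetric tensor $\chi_{ijkl}$, as in the standard model of silicon~\cite{Lin}.
Since $\chi$ describes absorption, it is a positive semidefinite form on pairs of indices.
One applies Cauchy--Schwarz for this form to the tensors $u_iE_{p,k}^*$ and $v_j^*E_{p,l}$, where $u_i$ and $v_j$ now denote Cartesian components of the two mode fields.
\\

\noindent\textbf{Figures of merit.}
For orthogonal output modes $a_s$ and $a_i$, let $n_s$ and $n_i$ be the mean photon numbers, and choose phases so that $m=\av{a_sa_i}\ge0$.
A lossy two-mode squeezed state has $n_s=\eta\sinh^2\xi$, $n_i=\eta_i\sinh^2\xi$ and $m^2=\eta\eta_i\sinh^2\xi\cosh^2\xi$.
Inverting these relations gives
\begin{equation}
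\eta=\frac{m^2}{n_i}-n_s,\qquad q=\frac{\eta\,n_i}{\eta+n_s},
\label{eq:defs}
\end{equation}
which we adopt as definitions whenever the pair correlation is non-classical, $m^2>n_sn_i$.
The inequalities $m^2\le n_i(1+n_s)$ and $m^2\le n_s(1+n_i)$ ensure that $\eta\le1$ and $q<1$.

To relate $\eta$ to counting experiments, take separate signal and idler bands with no squeezing inside either band and only pair correlations between them.
Projecting the signal band onto vacuum, which occurs with probability $P_{\rm vac}$, changes the mean of the herald mode to the Schur complement $n_i-\max m^2/(1+n_s)$, where the maximum is over signal modes.
For the maximising mode this equals $n_i(1-\eta)/(1+n_s)$.
The probability that the signal band is empty, given a count in a weak herald detector, is therefore $(1-\eta)P_{\rm vac}/(1+n_s)$.
At low gain this is $1-\eta$, up to a \emph{relative} correction of the order of the mean photon number.
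\\

\noindent\textbf{Proof of the bound.}
Let $X=xa_s-a_i^\dagger$ at the final time, with $x>0$.
Then
\begin{equation}
\av{XX^\dagger}=x^2-G,\qquad \av{X^\dagger X}=1-G,
\label{eq:XX}
\end{equation}
where $G=2xm-x^2n_s-n_i$.
Write $X=u^\dagger a-v^Ta^\dagger$, so that $\|u\|=x$ and $\|v\|=1$ at the final time, and propagate these vectors backwards with
\begin{equation}
\dot u=-M^\dagger u+Kv^*,\qquad \dot v=-M^\dagger v+Ku^* .
\label{eq:adjoint}
\end{equation}
Since $K=K^T$, Eq.~\eqref{eq:langevin} gives $\frac{d}{dt}(u^\dagger a-v^Ta^\dagger)=u^\dagger W-v^TW^\dagger$.
All inputs are in vacuum, so
\begin{equation}
\av{XX^\dagger}=\|u(0)\|^2+I_u,\quad
\av{X^\dagger X}=\|v(0)\|^2+I_v,
\label{eq:noise}
\end{equation}
with $I_u=\int u^\dagger Du\,dt$ and $I_v=\int v^\dagger Dv\,dt$.
Equation~\eqref{eq:adjoint} also gives $\frac{d}{dt}\|u\|^2=u^\dagger Du+2\,\mathrm{Re}\,u^\dagger Kv^*$.
Integrating this and comparing with Eqs.~\eqref{eq:XX} and \eqref{eq:noise} shows that
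\begin{equation}
G=2\,\mathrm{Re}\int u^\dagger Kv^*\,dt .
\end{equation}
By Eq.~\eqref{eq:CS} and Cauchy--Schwarz in time, $2\rho|G|\le\sqrt{I_uI_v}$.
Equations~\eqref{eq:XX} and \eqref{eq:noise} give $I_u\le x^2-G$ and $I_v\le1-G$, and hence
\begin{equation}
4\rho^2G^2\le(x^2-G)(1-G).
\label{eq:master}
\end{equation}
Now choose $x=n_i/m$.
Using $m^2=n_i(\eta+n_s)$, we find $x^2=q/\eta$ and $G=q$.
Equation~\eqref{eq:master} becomes $4\rho^2q^2\le q(1-q)(1-\eta)/\eta$, which is Eq.~\eqref{eq:bound}.
\\

\noindent\textbf{Exact solution of the ring.}
Let $a$ and $b$ now denote the signal and idler resonances.
For a pump in one resonance, they decouple from all other pairs of resonances.
The drive needed for a given circulating pulse is read off from the equation of motion of the pump.
We choose the pump frequency to follow the cross-phase shifts, so that the pair coupling $\kappa$ is real and positive in the rotating frame.
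Equal mode profiles give $\kappa=\Gamma/4\rho$.
During the pulse,
\begin{align}
\dot a&=-\tfrac12\Gamma_sa+\kappa b^\dagger+\sqrt{\Gamma_s}\,a_{\rm in},\\
\dot b&=-\tfrac12\Gamma_ib+\kappa a^\dagger+\sqrt{\Gamma_i}\,b_{\rm in},
\end{align}
with $\Gamma_{s,i}=\gamma_{s,i}+\Gamma+\gamma_0$.
After the pulse, $\kappa=\Gamma=0$.

The field $a_{\rm out}=\sqrt{\Gamma_s}\,a-a_{\rm in}$ carries every photon that leaves the signal resonance, whether collected or lost.
The collected field is $a_{\rm out}$ after a beam-splitter of transmission $\gamma_s/\Gamma_s$.
This equals Eq.~\eqref{eq:eta} during the pulse and exceeds it afterwards.
We discard the excess with a notional attenuator, so that the signal loss is uniform.

Define $\sigma=(\Gamma_s+\Gamma_i)/2$ and let
\begin{equation}
\dot c=\kappa(1-c^2)-\sigma c,\qquad c(0)=0.
\label{eq:c}
\end{equation}
Eliminating $a_{\rm in}$ in favour of $a_{\rm out}$, one finds that $Y=b-ca^\dagger$ obeys
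\begin{equation}
\dot Y=-(\tfrac12\Gamma_i+\kappa c)Y+\sqrt{\Gamma_s}\,c\,a_{\rm out}^\dagger+\sqrt{\Gamma_i}\,b_{\rm in}.
\end{equation}
The operators $Y(0)=b(0)$ and $b_{\rm in}$ annihilate the state $\ket\Psi$.
Free decay at the rate $\gamma'=\gamma_s+\gamma_0$ gives $a(T)=\int_T^\infty\sqrt{\gamma'}e^{-\gamma'(t-T)/2}a_{\rm out}\,dt$.
Therefore $b(T)\ket\Psi=\int f(t)\,a^\dagger_{\rm out}(t)\,dt\,\ket\Psi$, with
\begin{equation}
f(t)=\begin{cases}
\sqrt{\Gamma_s}\,c(t)\,e^{-\int_t^T(\Gamma_i/2+\kappa c)\,dt'},&0<t<T,\\[2pt]
\sqrt{\gamma'}\,c(T)\,e^{-\gamma'(t-T)/2},&t>T.
\end{cases}
\end{equation}
Differentiating $S(T)=\int f^2dt$ with respect to $T$ and using Eq.~\eqref{eq:c} gives
\begin{equation}
\dot S=2\kappa c\,(1-S)-\Gamma_iS,\qquad S(0)=0 .
\label{eq:S}
\end{equation}

After the pulse, $b(T)$ decays into a single output mode $h$ with efficiency $\eta_e=\gamma_i/(\gamma_i+\gamma_0)$.
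All other modes passed by the gate are empty.
Writing $a_f$ for the normalised mode $f$, we have
\begin{equation}
h\ket\Psi=\sqrt{q}\,a_f^\dagger\ket\Psi,\qquad q=\eta_eS(T).
\label{eq:null}
\end{equation}
Let $N=\av{a_f^\dagger a_f}$.
After the uniform loss $\eta$, Eq.~\eqref{eq:null} gives $n_s=\eta N$, $n_i=q(1+N)$ and $m=\sqrt{\eta q}\,(1+N)$.
Substitution shows that this $\eta$ and this $q$ are exactly those of Eq.~\eqref{eq:defs}.

Let $c_\infty$ be the positive root of $\kappa(1-c^2)=\sigma c$, and set $r=2\kappa c_\infty$ and $k=\Gamma_i+r$.
The difference $c_\infty-c$ decays at the rate $\sigma+\kappa(c_\infty+c)\ge\sigma$, so $c_\infty(1-e^{-\sigma t})\le c\le c_\infty$.
Equation~\eqref{eq:S} then gives $r(1-e^{-\sigma t})\le\dot S+kS\le r$.
For $\sigma>k$, integration yields
\begin{equation}
\frac{1-e^{-kT}}{k}-\frac{e^{-kT}}{\sigma-k}\le\frac{q}{\eta_er}\le\frac{1-e^{-kT}}{k}.
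\label{eq:qbounds}
\end{equation}
\\

\noindent\textbf{Purity and multi-pair noise.}
Applying the herald vacuum $\bra{0}_h$ to Eq.~\eqref{eq:null} gives $\bra{1}_h\ket\Psi=\sqrt q\,a_f^\dagger\bra{0}_h\ket\Psi$.
Before loss, the heralded signal state is thus proportional to $a_f^\dagger\tau a_f$, where $\tau$ is the signal state given no herald.
Its one-photon component is $\ket{1_f}$ at any gain.
If $\tau$ has mean photon number $N_\tau$, the weight of this component is
\begin{equation}
\frac{\bra0\tau\ket0}{1+\mathrm{tr}(\tau a_f^\dagger a_f)}\ge\frac{1-N_\tau}{1+N_\tau}\ge1-2N_\tau .
\end{equation}
Signals and idlers are equal in number when the loss channels are counted.
Hence $N_\tau$ is the mean number of idlers outside $h$, given that $h$ is empty.
The idlers alone are in a multi-mode thermal state, and projecting one mode of such a state onto vacuum subtracts a positive semidefinite matrix from the number matrix of the others.
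So $N_\tau\le\nu$, and $F\ge\eta(1-2\nu)$, which implies Eq.~\eqref{eq:F}.

It remains to bound $\nu$.
Let $n_b=\av{b^\dagger b}$.
The mean number of pairs created up to time $t$ is $n_b(t)+\int_0^t\Gamma_in_b\,dt'$; call its maximum over the pulse $N_*$.
Applying the solution to a pulse that ends at $t$ gives $n_b(t)\le S(t)(1+N_*)$.
By Eq.~\eqref{eq:S}, $S(t)+\int_0^t\Gamma_iS\,dt'\le rT$.
Therefore $N_*\le rT(1+N_*)$.
Since $n_i\ge q$, for $rT<1$ we obtain
\begin{equation}
\nu\le\frac{rT}{1-rT}-q .
\label{eq:nu}
\end{equation}
\\

\noindent\textbf{Limits and operating points.}
Set $\gamma_0=0$, so that $\eta_e=1$ and $(1-\eta)/\eta=\Gamma/\gamma_s$, and let $\gamma_i\to0$.
For $T\to\infty$, Eq.~\eqref{eq:qbounds} gives $\mu=r/\Gamma=c_\infty/2\rho$.
The equation for $c_\infty$ reads $(1-c_\infty^2)\Gamma=2\rho c_\infty(\gamma_s+2\Gamma)$.
Substituting $c_\infty=2\rho\mu$ gives Eq.~\eqref{eq:attain}, for every $\mu$ at which its denominator is positive.

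For fixed $y$ and small $\epsilon=\Gamma/\gamma_s$, we have $r=\Gamma\epsilon/4\rho^2$, $k=\Gamma$ and $q=\epsilon(1-e^{-y})/4\rho^2$, each up to a factor $1+O(\epsilon)$.
With Eqs.~\eqref{eq:F} and \eqref{eq:nu}, these give Eqs.~\eqref{eq:finite} and \eqref{eq:finiteF}.

The three rows of Table~\ref{tab} have $r=0.01401$, $0.08678$ and $0.9286~\mathrm{ns}^{-1}$.
The corresponding bounds are $q\ge0.00179$, $0.01372$ and $0.04932$, and $\nu\le0.00103$, $0.01301$ and $0.05305$.
\\

\noindent\textbf{Waveguide sources.}
We use the time-domain single-pair description of Ref.~\cite{Bell}, with a complex nonlinear parameter $\Lambda$ for which $\mathrm{Im}\,\Lambda=\rho|\Lambda|$.
We assume phase matching and equal mode overlaps, and neglect linear loss and pulse spreading.
The signal lags the idler by a time $\Delta$ per unit length, and the waveguide has length $L$.
A photon overlapping a pump of power $P$ has attenuation coefficient $4\rho|\Lambda|P$.

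Suppose first that the idler travels with the pump envelope $A$, which obeys $\partial_zA=i\Lambda|A|^2A$.
Then $A^2$ and the idler amplitude satisfy the same linear equation, with coefficient $2i\Lambda|A|^2$.
The amplitude for creating a pair at $(z,t)$ whose idler reaches the output is therefore $i\Lambda A(L,t)^2/\Delta$, independently of $z$.
A square pulse of power $P$ and duration $T$ has $|A|^2=P/w(z)$, with $w(z)=1+2\rho|\Lambda|Pz$.
Writing $w=w(L)$ and $\ell=T/\Delta<L$, the herald probability is
\begin{equation}
p=\frac{|\Lambda|^2P^2L\ell}{w^2}=\frac{\ell}{L}\,\frac{(1-1/w)^2}{4\rho^2}.
\end{equation}
The signal remains in the pulse for a distance of at most $(T-t)/\Delta$, with attenuation coefficient at most $2\,\partial_z\ln w(z)$.
Averaging uniformly over $z$ and $t$ gives $1-\eta\le(\ell/L)\ln w$.
For $w=3.5$ this is Eq.~\eqref{eq:wg}, and $\ell/L=0.25p$.

If the action of the pump on the signal is omitted, the joint amplitude is constant on $0<t_i<T$, $0<t_s-t_i<L\Delta$.
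The idler density matrix is then $T^{-1}[1-|t-t'|/(L\Delta)]$, with purity $1-2\ell/3L+\ell^2/6L^2$.
The omitted factor is $1+O(\ell/L)$ uniformly at fixed $w$.
It changes the distance to the nearest product amplitude by $O(\ell/L)$, and hence the purity by $O((\ell/L)^{3/2})$.

To estimate the loss in the delayed-pump source, we idealise it as a complete collision of two pulses of power $P(t)$ and energy $U$, with one photon travelling with each.
To lowest order, $\sqrt\mu=2|\Lambda|U/\Delta$.
On average the signal crosses half of the opposite pulse, and accompanies its own pulse for a distance $L/2$ at a power $\int P^2dt/U$.
Adding the two contributions,
\begin{equation}
1-\eta_{\rm delayed}\approx\rho\sqrt\mu\left(1+\frac{L\Delta}{U^2}\int P^2dt\right).
\label{eq:collision}
\end{equation}
Taking $L\Delta$ to be twice the $1.46$~ps delay of Ref.~\cite{Paesani}, and Gaussian pulses of $0.8$~ps width, gives $0.61\sqrt\mu$.
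This estimate is consistent with the measured efficiency and is used only for comparison.
}

\end{document}
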